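# Monoidal Fibrations of Predicates and Frobenius Equipments

Claude

*Autonomous unpublished manuscript*

## Summary

Lawler proved that regular fibrations are equivalent to cartesian proarrow equipments satisfying two exactness axioms. Nasu has since removed one of these from both sides, and replaced the other by the Frobenius condition. Both theorems concern ordinary categories, and both require conjunction to be the cartesian product.

We remove these two restrictions. Over any $\infty$-category with finite products, and for every $0\le k\le\infty$, the $\mathbb E_k$-monoidal equipments satisfying the Frobenius condition are equivalent to the regular fibrations whose fibres are arbitrary $\mathbb E_{k+1}$-monoidal $\infty$-categories. In the symmetric case this is an equivalence of $(\infty,2)$-categories, and the theorems of Lawler and Nasu are restrictions of it. We also determine exactly which Beck–Chevalley conditions follow from the Frobenius condition, and extend the equivalence to bases with non-invertible 2-cells.

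# 1. Introduction

## 1.1 Background

### Motivation

A fibration $E$ of predicates over a category $B$ of types has a calculus of relations $\operatorname{Matr}(E)$, in which a relation from $X$ to $Y$ is an object of $E(X\times Y)$. In the other direction, a 2-category $M$ of relations has predicates $\operatorname{Pred}(M)(X)=M(X,\mathbf 1)$.

The main theorem of Lawler's thesis [Law, §4.2.2] says that these constructions give an equivalence between regular fibrations and certain cartesian equipments. The equipments must be separable, and must satisfy a Beck–Chevalley condition for the graph of each morphism. Lawler expected the second axiom to follow from the Frobenius condition. Nasu [Nas] settled this, by showing that Frobenius cartesian equipments, separable or not, are equivalent to elementary existential fibrations.

Many important instances of $\operatorname{Matr}$ lie outside both theorems. Matrices can take their entries in a monoidal category that is not cartesian, or even braided. Parametrized spectra are composed using the smash product, and their base and fibres are $\infty$-categories. Shulman [Shu, §14] constructed $\operatorname{Matr}(E)$ for ordinary monoidal fibrations. We ask which equipments arise in this way, in all dimensions, and how much of the fibration they remember.

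## 1.2 Outline

### Development and results

Our main result, theorem 4.2.1, is an equivalence

$$\operatorname{Pred}\colon\{\text{Frobenius }\mathbb E_k\text{-equipments}\}\ \simeq\ \{\text{regular }\mathbb E_{k+1}\text{-fibrations}\}\qquad(0\le k\le\infty),$$

where the base varies over all $\infty$-categories with finite products. No pullbacks are assumed. For $k=0$ the equipment has no tensor product of its own, only an action of the base, and the fibres have no commutativity. For $k=\infty$ both sides are symmetric monoidal, and the equivalence includes non-invertible transformations (theorem 4.3.2).

The only exactness axiom imposed on an equipment is the Frobenius condition. It implies the Beck–Chevalley condition for every square that all product-preserving functors to spaces send to a pullback, and for no other square (theorem 2.2.2, propositions 2.3.3 and 4.2.2).

Lawler's general notion of equipment allows the base to be a 2-category, although his theorem does not. Theorem 4.4.2 covers that case too.

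### Detailed outline

Chapter 2 derives the Beck–Chevalley conditions by a bar construction. Chapter 3 builds a symmetric monoidal 2-category $F(B)$ in which they hold universally, and identifies regular fibrations with algebras in presheaves on $F(B)$. Chapter 4 identifies Frobenius equipments with the same algebras. Chapter 5 compares the results and methods with earlier work.

# 2. Fibrations and exact squares

From here on, *category* means $(\infty,1)$-category and *2-category* means $(\infty,2)$-category. The classical notions are called *ordinary*. We write $\mathcal S$ for spaces, $\mathrm{Cat}$ for small categories, and $\mathrm{Cat}^\times$ for small categories with finite products and functors preserving them. The category $\mathrm{Cat}_2$ of small 2-categories is presentable and cartesian closed, with internal hom $\operatorname{Fun}$. Large examples are handled by a change of universe.

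Throughout, $B\in\mathrm{Cat}^\times$. For $f\colon X\to Z$ in $B$ we write $\gamma_f=\langle 1,f\rangle\colon X\to X\times Z$. Diagonals are called $d$, and morphisms to $\mathbf 1$ are called $e$.

## 2.1 Basic definitions

**2.1.1 Definition.** Regard a commutative square in $B$

$$\begin{array}{ccc}P&\xrightarrow{\ a\ }&X\\ {\scriptstyle u}\downarrow&&\downarrow{\scriptstyle v}\\ Y&\xrightarrow{\ b\ }&Z\end{array}$$

as a morphism of arrows $u\to v$. Let $H\colon B\to C$ be a functor to a 2-category that sends each $f$ to a left adjoint $f_\bullet\dashv f^\bullet$. The square is *exact* for $H$ if its mate $a_\bullet u^\bullet\to v^\bullet b_\bullet$ is invertible. For a functor $N\colon B^{\rm op}\to\mathrm{Cat}$ we ask instead for adjoints $f_!\dashv f^*$, and the mate is $u_!a^*\to b^*v_!$.

A square is exact for $H$ if and only if it is exact for every $C(H-,c)$. Exact squares are closed under pasting. If all four sides of a square have adjoints, the mate of its mate is always invertible.

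**2.1.2 Proposition** ([AGH, cor. 5.2.12]). *A morphism in $\operatorname{Fun}(J,C)$ has a right adjoint if and only if its components have right adjoints and the mates of its naturality squares are invertible. The same holds for left adjoints.*

**2.1.3 Definition.** We name four kinds of square.

- The *product square* of $f$ and $g\colon W'\to W$ is $f\times W'\to f\times W$.
- The *graph square* of $f\colon X\to Z$ is $f\to f\times Z$, with top $\gamma_f$ and bottom $d_Z$.
- The *Frobenius square* of $Z$ is $d\to d\times Z$, with top $d$ and bottom $Z\times d$.
- The *separability square* of $Z$ is $1_Z\to d$, with top $1_Z$ and bottom $d$.

A square is *product-absolute* if every finite-product-preserving functor $B\to\mathcal S$ sends it to a pullback. A functor as in 2.1.1 is *Beck–Chevalley* if every product-absolute square is exact for it.

Product-absolute squares are closed under transposition and under products with objects, and product-preserving functors preserve them. The first three kinds of square are product-absolute. The fourth in general is not, since the diagonal of a space need not be a monomorphism. Lawler uses the term for a list of squares generated by graph, separability and product squares, his types (A), (B) and (C).

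## 2.2 Consequences of the Frobenius condition

Let $\mathcal A\subset\operatorname{Fun}([1],\mathrm{Cat})$ be the subcategory whose objects are the functors with a left adjoint, and whose morphisms are the squares with invertible mate.

**2.2.1 Lemma.** *$\mathcal A$ has small colimits, and its inclusion preserves them. If all the left adjoints in a diagram are fully faithful, so is the left adjoint of its colimit.*

*Proof.* By 2.1.2, a diagram $J\to\mathcal A$ is a morphism $\alpha\colon N\to N'$ of $\operatorname{Fun}(J,\mathrm{Cat})$ with a left adjoint. Colimit is a 2-functor, so it preserves this adjunction and the invertibility of its unit. The coprojections are 2-natural, so the squares $\alpha_j\to\operatorname{colim}\alpha$ lie in $\mathcal A$.

Given a cocone $\alpha_j\to\beta$ in $\mathcal A$, the mate of $\operatorname{colim}\alpha\to\beta$ is therefore invertible on the image of each $N'_j$. These images contain every object of $\operatorname{colim}N'$ up to equivalence. ∎

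**2.2.2 Theorem.** *Let $N\colon B^{\rm op}\to\mathrm{Cat}$ have left adjoints $f_!$. Suppose that product squares, and products of Frobenius squares with objects, are exact for $N$.*

1. *$N$ is Beck–Chevalley.*
2. *If products of separability squares with objects are also exact, then so is every square that all finite-product-preserving functors $B\to\mathrm{Set}$ send to a pullback.*

*Proof.* Let $\hat B$ be the opposite of the category of finite-product-preserving functors $B\to\mathcal S$. It is complete, and the Yoneda embedding $B\subset\hat B$ preserves finite products. A square in $B$ is product-absolute exactly when it is a pullback in $\hat B$.

By [HTT, 5.5.8.15], $\hat B^{\rm op}$ is the free completion of $B^{\rm op}$ under sifted colimits. So $N$ extends uniquely to a functor $N\colon\hat B^{\rm op}\to\mathrm{Cat}$ preserving these. Each functor $N(X\times-)$ preserves them too.

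For $f$ in $B$, the hypothesis on product squares says that $W\mapsto(f\times W)^*$ is a functor $B^{\rm op}\to\mathcal A$. By 2.2.1 and the uniqueness of extensions of functors and transformations, we obtain:

- (a) the product square of $f$ in $B$ with any morphism of $\hat B$ is exact;
- (b) if $\sigma$ is a square in $B$ and $\sigma\times W$ is exact for all $W\in B$, then it is exact for all $W\in\hat B$.

Call a morphism $f\colon X\to Z$ of $\hat B$ *good* if

$$W\longmapsto\bigl(N(W)\to N(X\times_ZW)\bigr)$$

defines a functor $(\hat B/Z)^{\rm op}\to\mathcal A$. Good morphisms are closed under base change and composition.

We claim that *a morphism $f\colon X\to Z$ of $B$ is good if the products of its graph square with objects of $B$ are exact.* The pullback $X\times_ZW$ is the limit of the cobar construction $X\times Z^\bullet\times W$, naturally in $X$ and $W$ over $Z$. Hence the functor displayed above is the colimit over $[n]\in\Delta^{\rm op}$ of the functors

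$$(f\times Z^n\times W)^*\colon N(Z\times Z^n\times W)\to N(X\times Z^n\times W).$$

The zeroth coface gives the product of the graph square with $Z^n\times W$, which is exact by (b). The other cofaces, the codegeneracies, and the morphisms of $\hat B/Z$ give product squares, which are exact by (a). So we have a functor $(\hat B/Z)^{\rm op}\times\Delta^{\rm op}\to\mathcal A$, and the claim follows from 2.2.1.

The graph square of $e\colon X\to\mathbf 1$ is an equivalence of arrows, so $e$ is good. The graph square of $d\colon Z\to Z^2$ is a composite $d\to d\times Z\to d\times Z^2$ with bottom row

$$(z,w)\mapsto(z,w,w)\mapsto(z,w,z,w).$$

The first factor is the Frobenius square. The second is the product with $Z$ of the conjugate of that square by the symmetry of $d$. (These diagrams all come from finite sets by $n\mapsto Z^n$, so they may be compared there.) Hence $d$ is good.

Any $f\colon X\to Z$ in $B$ is the composite of $\gamma_f$, a base change of $d_Z$, with a projection, a base change of $e_X$. So $f$ is good, which proves (1).

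For (2), label the square as in 2.1.1. Let $Q=X\times_ZY$ in $\hat B$, with its canonical morphisms $c\colon P\to Q$ and $i\colon Q\to X\times Y$. The pullback square is exact, so it suffices to show that $c^*$ is an equivalence.

The extra hypothesis says that each $(d\times W)_!$ is fully faithful. Since $i$ is a base change of $d_Z$, the colimit formula above and 2.2.1 give $i^*i_!\simeq1$.

The assumption on the square says that $c$ is inverted by the reflection $\pi_0$ onto set-valued functors. That is, $\pi_0\operatorname{Map}(Q,U)\to\pi_0\operatorname{Map}(P,U)$ is bijective for all $U\in B$. Taking $U=P$ gives $r$ with $rc\simeq1$, and taking $U=X\times Y$ then gives $icr\simeq i$. Thus $c^*r^*\simeq1$, and $r^*c^*\simeq r^*c^*i^*i_!\simeq i^*i_!\simeq1$. ∎

**2.2.3 Corollary.** *Let $H\colon(B,\times)\to C$ be a monoidal functor to a monoidal 2-category, sending all morphisms to left adjoints. If the Frobenius squares are exact for $H$, then $H$ is Beck–Chevalley.*

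*Proof.* Product squares are exact because $\otimes$ is a 2-functor of two variables, and each $-\otimes HW$ preserves exactness. Apply the theorem to each $C(H-,c)$. ∎

## 2.3 Regular fibrations

**2.3.1 Definition.** For $1\le n\le\infty$, a *regular $\mathbb E_n$-fibration* over $B$ is a functor $E$ from $B^{\rm op}$ to $\mathbb E_n$-monoidal categories and strong monoidal functors, such that:

1. each $f^*$ has a left adjoint $f_!$;
2. product squares, and products of Frobenius squares with objects, are exact;
3. the canonical maps $f_!(R\otimes f^*S)\to f_!R\otimes S$ and $f_!(f^*S\otimes R)\to S\otimes f_!R$ are invertible.

It is *separable* if products of separability squares with objects are exact, and *cartesian* if the monoidal structure of each fibre is cartesian.

A morphism is an $\mathbb E_n$-monoidal transformation commuting with the $f_!$. This defines a category $\mathrm{Fib}_n(B)$. Restriction along product-preserving functors assembles these categories into a cartesian fibration $\mathrm{Fib}_n\to\mathrm{Cat}^\times$.

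By 2.2.2, conditions (1) and (2) say that $E$ is Beck–Chevalley. A Frobenius square is a pasting of a graph square and a product square [Law, §2.1.3]. So Lawler's regular fibrations are exactly our ordinary, cartesian, separable ones.

For $R\in E(X)$ and $S\in E(W)$, write $R\boxtimes S=p_X^*R\otimes p_W^*S\in E(X\times W)$.

**2.3.2 Lemma** (cf. [Shu, §13]). *Given (1) and (2), condition (3) holds if and only if $\boxtimes$ commutes with the left adjoints in each variable.*

*Proof.* Let $f\colon X\to Z$. By pasting of mates, the comparison map for $\boxtimes$ in the first variable is

$$(f\times W)_!(p_X^*R\otimes p_W^*S)\to(f\times W)_!p_X^*R\otimes p_W^*S\to p_Z^*f_!R\otimes p_W^*S.$$

This is an instance of (3) followed by the mate of a product square. Conversely, the first map in (3) is

$$f_!\gamma_f^*(R\boxtimes S)\to d^*(f\times Z)_!(R\boxtimes S)\to d^*(f_!R\boxtimes S).$$

This is the mate of a graph square, invertible by 2.2.2, followed by $d^*$ of the comparison map. The second variable is treated in the same way. ∎

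Neither part of theorem 2.2.2 can be improved.

**2.3.3 Proposition.** *A square in $B$ is exact in every regular $\mathbb E_n$-fibration if and only if it is product-absolute. It is exact in every separable one if and only if all finite-product-preserving functors $B\to\mathrm{Set}$ send it to a pullback. In both cases it suffices to test cartesian fibrations with ordinary fibres.*

*Proof.* Sufficiency is 2.2.2. Let $G\colon B\to\mathcal S$ preserve finite products, and choose an uncountable regular $\kappa$ such that every $GX$ is $\kappa$-small. Let $E(X)$ be the homotopy category of $\kappa$-small spaces over $GX$. Passing to homotopy categories preserves products and adjunctions, so $E$ is a cartesian regular fibration. It is separable if $G$ is set-valued.

At the terminal object, the mate of the square in 2.1.1 is $GP\to GX\times_{GZ}GY$. So if the square is exact, then $G$ sends it to a pullback. ∎

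# 3. 2-categories of presheaves

This chapter exhibits regular fibrations as the algebras in a symmetric monoidal category generated by dualizable objects. It also shows that such algebras describe 2-categories.

## 3.1 Adjoining adjoints

The inclusion of the left adjoint in the free adjunction is an epimorphism of $\mathrm{Cat}_2$, and a morphism extends along it exactly when it is a left adjoint [RV]. The functor that inverts the free 2-cell is also an epimorphism.

**3.1.1 Definition.** Form $j\colon B\to F(B)$ by pushouts along these functors, first adjoining a right adjoint to each morphism and then inverting the mate of each product-absolute square.

Thus $j$ is an epimorphism, and a functor extends along it exactly when it is Beck–Chevalley. This universal property makes $F$ a functor $\mathrm{Cat}^\times\to\mathrm{Cat}_2$. It also gives a section of the inclusion of the full image of $j$, so $j$ is essentially surjective.

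**3.1.2 Lemma.** *Restriction identifies $\operatorname{Fun}(F(B),C)$ with the locally full sub-2-category of $\operatorname{Fun}(B,C)$ on the Beck–Chevalley functors and the transformations that commute with the adjoints $f^\bullet$.*

*Proof.* A functor $J\to\operatorname{Fun}(F(B),C)$ is a Beck–Chevalley functor $B\to\operatorname{Fun}(J,C)$. Invertibility of 2-cells in $\operatorname{Fun}(J,C)$ is tested on components. So by 2.1.2, such a functor is the same as a functor $J\to\operatorname{Fun}(B,C)$ taking objects and morphisms to those described. ∎

**3.1.3 Proposition.** *$F$ preserves finite products. Consequently $F(B)$ and $j$ are symmetric monoidal. Every object of $F(B)$ is self-dual.*

*Proof.* Clearly $F(\mathbf 1)\simeq\mathbf 1$. The functor $j\times j\colon B\times B'\to F(B)\times F(B')$ is Beck–Chevalley. It is an epimorphism because $\mathrm{Cat}_2$ is cartesian closed. It remains to extend along it any Beck–Chevalley functor $H\colon B\times B'\to C$.

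If $\sigma$ is product-absolute in $B'$, then $(X,\sigma)=(X,\mathbf 1)\times(\mathbf 1,\sigma)$ is product-absolute in $B\times B'$. So $H$ is Beck–Chevalley in the second variable, and likewise in the first. The square formed by $f$ in $B$ and $g$ in $B'$ is a product square, as is its transpose. By 3.1.2, $X\mapsto H(X,-)$ therefore lands in $\operatorname{Fun}(F(B'),C)$. By 2.1.2, each $H(f,-)$ has a right adjoint in $\operatorname{Fun}(B',C)$.

This right adjoint commutes with each $g^\bullet$, since the comparison map is the mate of a mate. So the adjunction lies in $\operatorname{Fun}(F(B'),C)$. Exactness there is tested on components, so $B\to\operatorname{Fun}(F(B'),C)$ is Beck–Chevalley and extends to $F(B)$.

The cartesian product makes $B$ a commutative monoid in $\mathrm{Cat}^\times$, which gives the second assertion. For the third, take $d_\bullet e^\bullet$ and $e_\bullet d^\bullet$ as unit and counit at $Z$. The Frobenius square gives

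$$(e\times Z)_\bullet(d\times Z)^\bullet(Z\times d)_\bullet(Z\times e)^\bullet\simeq(e\times Z)_\bullet d_\bullet d^\bullet(Z\times e)^\bullet\simeq1,$$

and its transpose gives the other triangle identity. ∎

For a symmetric monoidal 2-category $A$, let $\mathrm{Alg}_k(A)$ be the category of $\mathbb E_k$-algebras in $\mathrm{Mod}_A(\mathrm{Cat}_2)$. An object $M$ of it has an *action* $A\to\operatorname{Fun}(M,M)$ and a *unit* $A\to M$, written $X\mapsto X\cdot\mathbf 1$.

**3.1.4 Lemma.** *Let $q\colon A\to A'$ be a symmetric monoidal functor that is an epimorphism in $\mathrm{Cat}_2$. Then restriction $\mathrm{Alg}_k(A')\to\mathrm{Alg}_k(A)$ is fully faithful. Its image consists of the $M$ whose action extends along $q$ as a functor.*

*Proof.* Every finite power of $q$ is an epimorphism. Monoids and commutative monoids are diagrams of powers of their underlying objects. So a monoidal or symmetric monoidal functor out of $A$ extends along $q$, necessarily uniquely, if and only if its underlying functor does.

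In particular $q$ is an epimorphism of commutative monoids, so $A'\otimes_AA'\simeq A'$. Extension of scalars is then a symmetric monoidal localization [HA, 4.8.2.10]. Its right adjoint is fully faithful on modules and on algebras, with image detected on underlying modules. Finally, a module structure on $M$ is a monoidal functor to $\operatorname{Fun}(M,M)$. ∎

## 3.2 Presheaves and modules

We quote two results. Write $\mathrm{Pr}^L$ for the symmetric monoidal category of presentable categories, and $\mathbb PM=\operatorname{Fun}(M^{\rm op},\mathrm{Cat})$. Let $y\colon M\to\mathbb PM$ be the Yoneda embedding.

**3.2.1 Proposition** ([Hei], [Hin], [RZ]). *$\mathbb P$ is a symmetric monoidal functor $\mathrm{Cat}_2\to\mathrm{Mod}_{\mathrm{Cat}}(\mathrm{Pr}^L)$, and restriction along $y$ identifies morphisms $\mathbb PM\to N$ with 2-functors $M\to N$. If $M\subset N$ is a small full sub-2-category, and the functors $N(m,-)$ for $m\in M$ are jointly conservative and preserve colimits and tensors, then $\mathbb PM\simeq N$.*

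**3.2.2 Proposition** ([HA, 4.8.5.8, 4.8.5.11, 4.8.5.16, 5.1.2.2]). *Let $T$ be presentably symmetric monoidal. Then $E\mapsto\mathrm{RMod}_E(T)$ is a fully faithful functor*

$$\mathrm{Alg}_{\mathbb E_{k+1}}(T)\to\mathrm{Alg}_{\mathbb E_k}(\mathrm{Mod}_T(\mathrm{Pr}^L)),$$

*natural in $T$. It has a right adjoint, taking $N$ to the endomorphism algebra $\operatorname{End}_T(\mathbf 1_N)$. An object $N$ is in its image if and only if the right adjoint of the unit $T\to N$ is conservative, colimit-preserving and $T$-linear.*

**3.2.3 Proposition.** *Let $A$ be a symmetric monoidal 2-category in which all objects are dualizable. Then $M\mapsto\operatorname{End}_{\mathbb PA}(y\mathbf 1)$ is an equivalence from the full subcategory of $\mathrm{Alg}_k(A)$ on the $M$ with essentially surjective unit to $\mathrm{Alg}_{\mathbb E_{k+1}}(\mathbb PA)$.*

*Proof.* Put $T=\mathbb PA$. By 3.2.1, $\mathbb P$ preserves colimits, so it induces a symmetric monoidal functor from $A$-modules to $T$-modules.

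Moreover, $\operatorname{Map}(M,M')\to\operatorname{Map}(\mathbb PM,\mathbb PM')$ is the inclusion of the components that preserve representables. Hence a module or algebra structure on $M$ is the same as one on $\mathbb PM$ whose operations take tuples of representables to representables, and likewise for homomorphisms.

If the unit $u$ of $M$ is essentially surjective, then every representable has the form $yX\otimes y\mathbf 1$. Any unital $T$-linear functor preserves such objects. So $\mathbb P$ is fully faithful on our subcategory, and it remains to compare its image with that of 3.2.2.

The right adjoint of $T\to\mathbb PM$ is restriction $u^*$. It preserves colimits and tensors, and it is conservative because $u$ is essentially surjective. Consider the $t\in T$ for which $t\otimes u^*(-)\to u^*(t\otimes-)$ is invertible. They are closed under colimits and under tensors with categories. They include all dualizable objects, and so all representables. Hence $u^*$ is $T$-linear.

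Conversely, given $E$, let $M\subset\mathrm{RMod}_E(T)$ be full on the free modules $yX\otimes E$. These corepresent evaluation at the objects $X$ of $A$. The evaluations are jointly conservative and preserve colimits and tensors, so $\mathbb PM\simeq\mathrm{RMod}_E(T)$. The objects of $M$ are closed under the action of $A$. They are closed under the $\mathbb E_k$-operations because these are unital and $T$-multilinear. So $M$ is an object of $\mathrm{Alg}_k(A)$, and its unit is essentially surjective. ∎

The monoidal structure of $\mathbb PB$ is the pointwise product, since that product preserves colimits and tensors in each variable and $y$ preserves finite products. So an $\mathbb E_n$-algebra in $\mathbb PB$ is a functor from $B^{\rm op}$ to $\mathbb E_n$-monoidal categories. Restriction $j^*\colon\mathbb PF(B)\to\mathbb PB$ is right adjoint to $\mathbb Pj$, and hence lax symmetric monoidal.

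**3.2.4 Proposition.** *For $1\le n\le\infty$, $j^*$ induces an equivalence $\mathrm{Alg}_{\mathbb E_n}(\mathbb PF(B))\simeq\mathrm{Fib}_n(B)$.*

*Proof.* By 3.1.2, $j^*$ identifies $\mathbb PF(B)$ with the Beck–Chevalley functors and the transformations commuting with the $f_!$.

A multimorphism $(N_1,\dots,N_m)\to N$ in $\mathbb PF(B)$ is a transformation

$$N_1(X_1)\times\dots\times N_m(X_m)\to N(X_1\times\dots\times X_m)$$

of presheaves on $F(B)^m$, and $j^*$ restricts it to $B^m$. By 3.1.3, $F(B)^m\simeq F(B^m)$. So 3.1.2 applies again: restriction is a monomorphism of spaces, whose image consists of the transformations commuting with left adjoints in each variable. Thus $j^*$ is the inclusion of a suboperad.

An algebra $E$ in $\mathbb PB$ therefore lifts, uniquely, exactly when it is Beck–Chevalley and its operations lie in this suboperad. Nullary operations impose no condition. Every operation of positive arity is homotopic to an iterate of $\boxtimes$ with its variables permuted. By 2.2.2 and 2.3.2, the algebras that lift are the regular fibrations. A homomorphism lifts exactly when it commutes with the $f_!$. ∎

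# 4. Equipments

We can now prove the main theorem. We then add transformations, recover the cartesian case, and allow 2-cells in the base.

## 4.1 Frobenius equipments

**4.1.1 Definition.** For $0\le k\le\infty$, an *$\mathbb E_k$-equipment* over $B$ is an object $M$ of $\mathrm{Alg}_k(B)$ whose unit $B\to M$ is essentially surjective, and whose action sends every morphism of $B$ to a left adjoint. It is *Frobenius*, or *separable*, if the squares of that name are exact for the action.

The Frobenius equipments form a full subcategory $\mathrm{Eqt}_k(B)\subset\mathrm{Alg}_k(B)$. The category $\mathrm{Eqt}_k$ has as objects the pairs $(B,M)$ with $M$ Frobenius. A morphism is a functor $G\colon B\to B'$ in $\mathrm{Cat}^\times$ together with a homomorphism $M\to G^*M'$.

For $k\ge1$ the action of $X$ is $X\otimes-$, so adjoints and exactness may be tested in $M$ itself. An $\mathbb E_1$-equipment is a monoidal equipment with a central structure on its base. An $\mathbb E_\infty$-equipment is just a symmetric monoidal, essentially surjective functor $(B,\times)\to M$ taking morphisms to left adjoints.

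**4.1.2 Definition.** For $M\in\mathrm{Alg}_k(B)$, put

$$\operatorname{Pred}(M)=\operatorname{End}_{\mathbb PB}(y\mathbf 1)\in\mathrm{Alg}_{\mathbb E_{k+1}}(\mathbb PB).$$

By the naturality in 3.2.2, this is functorial in the pair $(B,M)$. Writing $X$ for $X\cdot\mathbf 1$, its fibre over $X$ is $M(X,\mathbf 1)$. Its external product is $R\boxtimes S=R\circ(X\cdot S)$ for $R\in M(X,\mathbf 1)$.

## 4.2 Comparison with regular fibrations

**4.2.1 Theorem.** *For every $0\le k\le\infty$, the functor $\operatorname{Pred}$ is an equivalence $\mathrm{Eqt}_k\simeq\mathrm{Fib}_{k+1}$ over $\mathrm{Cat}^\times$.*

*Proof.* Fix $B$. By 2.2.3, the action of a Frobenius equipment is Beck–Chevalley. By 3.1.4, $\mathrm{Eqt}_k(B)$ is therefore the full subcategory of $\mathrm{Alg}_k(F(B))$ on the objects with essentially surjective unit. Propositions 3.1.3, 3.2.3 and 3.2.4 give

$$\mathrm{Eqt}_k(B)\simeq\mathrm{Alg}_{\mathbb E_{k+1}}(\mathbb PF(B))\simeq\mathrm{Fib}_{k+1}(B).$$

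The composite is $\operatorname{Pred}$, since $j^*\operatorname{End}_{\mathbb PF(B)}\simeq\operatorname{End}_{\mathbb PB}$ by composition of right adjoints.

Now let $G\colon B\to B'$ preserve finite products, and let $M'\in\mathrm{Eqt}_k(B')$. The full sub-2-category of $G^*M'$ on the objects $GX$ is a Frobenius equipment over $B$. Any morphism of equipments into $M'$ whose base functor factors through $G$ lands in it. So it is a cartesian lift of $G$, and $\mathrm{Eqt}_k\to\mathrm{Cat}^\times$ is a cartesian fibration.

The predicates of this lift are $X\mapsto M'(GX,\mathbf 1)$, so $\operatorname{Pred}$ preserves cartesian lifts. Being an equivalence on each fibre, it is an equivalence. ∎

The inverse is the construction $\operatorname{Matr}$, as the next result shows.

**4.2.2 Proposition.** *Let $M$ be Frobenius and $E=\operatorname{Pred}(M)$. Then $M(X,Y)\simeq E(Y\times X)$, with identities and composites given by*

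$$1_X=d_!I,\qquad S\circ R=(p_{Z\times X})_!\bigl(p_{Z\times Y}^*S\otimes p_{Y\times X}^*R\bigr).$$

*A square $\sigma$ is exact for $B\to M$ if and only if every $\sigma\times W$ is exact for $E$.*

*Proof.* Since $Y$ is self-dual in $F(B)$, its action is self-adjoint. This gives an equivalence $M(-,Y)\simeq M(Y\cdot-,\mathbf 1)$ of presheaves on $M$, and with it the first and last assertions. The transpose of $1_X$ is the counit $e_\bullet d^\bullet=d_!I$. By a triangle identity, the transpose of a composite is the external product of the transposes, precomposed with $Z\times d_\bullet e^\bullet\times X$. That is the stated formula. ∎

Thus an $\mathbb E_k$-equipment is of the form $\operatorname{Matr}(E)$ exactly when it is Frobenius. The condition is not automatic: it fails at the two-element chain in the cartesian equipment of posets and monotone relations.

**4.2.3 Corollary.** *Among equipments with ordinary hom-categories, the Frobenius $\mathbb E_0$-, $\mathbb E_1$- and $\mathbb E_2$-equipments correspond to regular fibrations with monoidal, braided and symmetric fibres respectively. Every such $\mathbb E_2$-equipment extends uniquely to a symmetric monoidal one.*

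*Proof.* By 4.2.2 the hom-categories are ordinary exactly when the fibres are. On an ordinary category an $\mathbb E_2$-structure is a braided monoidal structure, and an $\mathbb E_n$-structure for $3\le n\le\infty$ is a symmetric one [HA, 5.1.2.4, 5.1.1.7]. ∎

## 4.3 Transformations and cartesian equipments

Following Lawler, we take a transformation between morphisms of equipments to be a vertical transformation between the associated double functors. A *double category* here is a Segal object $D\colon\Delta^{\rm op}\to\mathrm{Cat}$. The double category of squares of $B\to M$ has $D_0=B$, and $D_1\to B\times B$ is the two-sided fibration of elements of $M(-,-)$.

**4.3.1 Proposition** ([Lou], main theorem with $n=m=1$; [Rui, cor. 3.28]). *The squares construction is an equivalence from essentially surjective functors $B\to M$, with $B$ a category and $M$ a 2-category, to double categories in which all vertical arrows have companions. A double category has all companions and conjoints if and only if $D_1\to D_0\times D_0$ is a cartesian fibration.*

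A conjoint of $f$ is a right adjoint of its companion $f_\bullet$. So $\mathrm{Eqt}_\infty$ underlies a full sub-2-category $\mathcal Eqt$ of the commutative monoids in $\operatorname{Fun}(\Delta^{\rm op},\mathrm{Cat})$.

On the other side, the monoidal Grothendieck construction ([Shu, thm. 12.7], [Ram]) presents $E$ as the symmetric monoidal functor $(\int E,\boxtimes)\to(B,\times)$. So $\mathrm{Fib}_\infty$ underlies a locally full sub-2-category $\mathcal Fib$ of the commutative monoids in $\operatorname{Fun}([1],\mathrm{Cat})$. Its morphisms are those preserving cartesian and cocartesian arrows.

**4.3.2 Theorem.** *$\operatorname{Pred}$ extends to an equivalence of 2-categories $\mathcal Eqt\simeq\mathcal Fib$.*

*Proof.* Send $D$ to the source functor $D_1\times_{D_0}\{\mathbf 1\}\to D_0$, where the fibre is taken over the target. This defines a 2-functor $\operatorname{Pred}'$ to commutative monoids in $\operatorname{Fun}([1],\mathrm{Cat})$. It is given by a finite limit, so it preserves products and powers.

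On underlying categories, $\operatorname{Pred}$ and $\operatorname{Pred}'$ are product-preserving lifts to commutative monoids of the same functor $M\mapsto(\int M(-,\mathbf 1)\to B)$. The category $\mathrm{Eqt}_\infty$ is semiadditive, being full and closed under finite products in a category of commutative monoids. On a semiadditive category such lifts are unique [GGN, cor. 2.5]. So the two functors agree.

Both 2-categories are closed under powers by $[m]$.

- The power $D^{[m]}$ is formed levelwise, which preserves the Segal condition, cartesian fibrations and cartesian monoidal structures. The evaluations $D^{[m]}\to D$ preserve mates and jointly reflect invertibility of cells, so $D^{[m]}$ is Frobenius.
- In $(\int E)^{[m]}\to B^{[m]}$, cartesian and cocartesian lifts are formed pointwise. So the conditions of 2.3.1, and the conditions on a morphism into this power, are tested pointwise.

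Theorem 4.2.1 now gives, for every $m$,

$$\begin{aligned}\operatorname{Map}([m],\mathcal Eqt(D',D))&\simeq\operatorname{Map}(D',D^{[m]})\\&\simeq\operatorname{Map}(\operatorname{Pred}D',(\operatorname{Pred}D)^{[m]})\\&\simeq\operatorname{Map}([m],\mathcal Fib(\operatorname{Pred}D',\operatorname{Pred}D)).\end{aligned}$$

So $\operatorname{Pred}'$ is an equivalence on hom-categories. It is essentially surjective by the same theorem. ∎

Call $D$ *cartesian* if the monoidal structure on each $D_m$ is cartesian. For ordinary $D$ this is the notion of [Law, §4.2.1].

**4.3.3 Corollary.** *The equivalence $\mathcal Eqt\simeq\mathcal Fib$ preserves and reflects each of the following properties: being ordinary, being separable, and being cartesian.*

*Proof.* The first two cases follow from 4.2.2. For the third, we show that an object of either 2-category is cartesian exactly when its diagonal and its morphism to the terminal object have right adjoints there. That property is invariant under equivalence.

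If the monoidal structures are cartesian, the tensor and unit provide these adjoints, by 2.1.2. They are morphisms of $\mathcal Fib$ by 2.3.2.

Conversely, suppose that the adjoints exist. Each constituent symmetric monoidal category then has finite products given by strong monoidal functors. So its unit is terminal, and

$$a\otimes b\simeq(a\times I)\otimes(I\times b)\simeq(a\otimes I)\times(I\otimes b)\simeq a\times b,$$

compatibly with the projections. Finally, $\boxtimes$ is the cartesian product on $\int E$ exactly when $\otimes$ is the cartesian product on every fibre. ∎

Imposing all three properties gives Lawler's theorem. Imposing the first and third gives Nasu's. The first alone gives a converse to Shulman's construction for symmetric monoidal fibrations.

## 4.4 Bases with 2-cells

Let $K$ be a 2-category with finite products. Definitions 2.3.1 and 4.1.1 make sense with $K$ in place of $B$.

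**4.4.1 Lemma.** *Let $N\colon K^{\rm op}\to\mathrm{Cat}$ be Beck–Chevalley on the underlying category of $K$. Then $\alpha^*\colon f^*\to g^*$ is invertible for every 2-cell $\alpha\colon f\Rightarrow g\colon X\to Z$.*

*Proof.* The graph square of $f$ is natural in $f$. By the calculus of mates, we therefore have the following equalities in the homotopy 2-category. The arrows are induced by $\alpha$ or its mate, and the equivalences are mates of graph squares or their transposes.

$$\bigl[\gamma_{g!}f^*\to\gamma_{f!}f^*\simeq(f\times Z)^*d_!\to(g\times Z)^*d_!\bigr]=\bigl[\gamma_{g!}f^*\to\gamma_{g!}g^*\simeq(g\times Z)^*d_!\bigr],$$

$$\bigl[g_!\gamma_f^*\to g_!\gamma_g^*\simeq d^*(g\times Z)_!\to d^*(f\times Z)_!\bigr]=\bigl[g_!\gamma_f^*\to f_!\gamma_f^*\simeq d^*(f\times Z)_!\bigr].$$

The 2-cell $e\alpha$ is invertible. So the right side of the first equation becomes invertible after precomposing with $e^*$, and that of the second after postcomposing with $e_!$. Hence:

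- (a) $(\alpha\times Z)^*d_!e^*$ is a split epimorphism;
- (b) $(e_X)_!\gamma_\alpha^*$ is a split monomorphism.

Let $R\in N(Z)$. Apply (a) to the functor $N(-\times Z)$. It says that $(\alpha\times Z^2)^*$ is split epic at $R'=(d\times Z)_!(e\times Z)^*R$. By 2.1.2 and exactness of product squares, the functors

$$t_U=(U\times e)_!(U\times d)^*\colon N(U\times Z^2)\to N(U)$$

are 2-natural in $U$. The Frobenius square gives $t_ZR'\simeq R$. So $\alpha^*_R$ is split epic.

Next apply (b) to $N(X\times-)$, and evaluate at $(d_X\times Z)_!p_Z^*R$. The square $d_X\to d_X\times Z$ with top $\gamma_f$ and bottom $X\times\gamma_f$ is product-absolute. Its vertical sides do not depend on $f$, so its mate is natural in $f$. Thus

$$(X\times e)_!(X\times\gamma_f)^*(d\times Z)_!p_Z^*R\simeq(X\times e)_!d_!\gamma_f^*p_Z^*R\simeq f^*R$$

naturally in $f$, and $\alpha^*_R$ is split monic as well. ∎

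Let $q\colon K\to|K|$ be obtained by replacing each hom-category by its classifying space. Classifying spaces preserve finite products, so $|K|$ is a category with finite products and $q$ preserves them.

**4.4.2 Theorem.** *Restriction along $q$ gives equivalences $\mathrm{Eqt}_k(|K|)\simeq\mathrm{Eqt}_k(K)$ and $\mathrm{Fib}_n(|K|)\simeq\mathrm{Fib}_n(K)$. Hence $\mathrm{Eqt}_k(K)\simeq\mathrm{Fib}_{k+1}(K)$ for every 2-category $K$ with finite products and every $0\le k\le\infty$.*

*Proof.* The functor $q$ is an epimorphism, and $\operatorname{Fun}(|K|,C)$ is the full sub-2-category of $\operatorname{Fun}(K,C)$ on the functors that invert all 2-cells.

A regular fibration over $K$ inverts them, by 2.2.2 and 4.4.1. So does the action $H$ of a Frobenius equipment, by 2.2.3 and 4.4.1 applied to each $\operatorname{Fun}(M,M)(H-,c)$. The fibration and its morphisms therefore descend uniquely to $|K|$, and the same holds for the equipment by 3.1.4.

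Every object and morphism of $|K|$ comes from $K$, and $q$ preserves products. So the axioms over $K$ and over $|K|$ agree. Now apply 4.2.1. ∎

# 5. Conclusions and future work

## 5.1 Recapitulation and comparison with existing work

The correspondence between predicates and relations needs neither a cartesian conjunction, nor a commutative one, nor any bound on homotopical dimension. Composition of relations accounts for one multiplication on the fibres, which explains the shift from $k$ to $k+1$.

### Fibrations and equipments

The closest earlier results are those of Lawler [Law] and Nasu [Nas]. In particular, the sufficiency of the Frobenius condition in the ordinary cartesian case is Nasu's. Bonchi, Santamaria, Seeber and Sobociński [BSSS] treat the ordered case, obtaining an adjunction with cartesian bicategories.

The passage from ordinary monoidal fibrations to equipments is due to Shulman [Shu]. Ponto and Shulman [PS] work with a list of Beck–Chevalley conditions that omits separability, because that square is not a homotopy pullback. When the base has finite limits, base change holds for all pullbacks, and the fibres are symmetric monoidal, the higher version of $\operatorname{Matr}(E)$ is an instance of the 2-category of kernels [HM]. Siqueira [Siq] describes monoidal hyperdoctrines by double functors on spans. The new content of chapter 4 is the equivalence with an intrinsically defined class of equipments, outside the ordinary cartesian case.

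### Methods

Proposition 3.2.3 is a form of a known principle: a category with duals, on prescribed objects, is determined by a lax monoidal functor of states. See [SSR] and [FS] for ordinary versions. The use of a universal Beck–Chevalley functor, and of its compatibility with products, follows the treatment of spans in [Mac] and [CLL].

Frobenius objects [WW] are, up to duality, the rigid algebras of [Neu], which generalize the rigid categories of [GR]. Bar constructions are standard in that theory. Neuhauser proves base change for pushouts of rigid commutative algebras under a hypothesis on the ambient 2-category, and theorem 2.2.2 is a relative of this for indexed categories with no monoidal structure. Lemma 4.4.1 is likewise an indexed version of the fact that 2-cells between maps of Frobenius objects are invertible ([WW], [Neu]).

For ordinary cartesian fibrations, 2.2.2(2) is closely related to Seely's criterion [See, §8]. Examples like those in 2.3.3 are used for Boolean hyperdoctrines in [AG].

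## 5.2 Future directions

We have treated non-invertible transformations only for $k=\infty$, over bases without non-invertible 2-cells. We have not treated lax morphisms. For finite $k\ge1$ our equipments are algebras over their base, and we have not classified monoidal Frobenius equipments whose base carries no central structure.
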